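\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\nw}{\vartriangleleft}

\title{Counting Gorenstein Schubert varieties; and the last case of the Stanley--Wilf problem for boxed patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two families of permutations defined by conditions on the empty rectangles of their diagrams.

The main one indexes the Gorenstein Schubert varieties of the complete flag variety. Its enumeration is a question going back to Woo and Yong, and to Bousquet-M\'elou and Butler. We prove that the number of these varieties in the flag variety of $\mathbb{C}^n$ is
\[16^n\exp\Big(-\big(3(\pi^2/2)^{1/3}+o(1)\big)\,n^{1/3}(\log n)^{2/3}\Big),\]
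and that their generating function is not D-finite. The proof traps the family between two generating trees. The succession rule of one specializes that of the other, and the two rules turn out to have the same growth.

The second family consists of the permutations avoiding the boxed pattern $2143$. A generating tree shows that there are at least $n^{n/8}/20^n$ of them of size $n$. This completes the classification, started by Avgustinovich, Kitaev and Valyuzhenich, of the boxed patterns whose avoiders grow at most exponentially.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Context of the work}

The \emph{diagram} of a permutation $w$ of size $n$ is the set of points $(i,w_i)$. For two points of the diagram we write $p\prec q$ if $q$ is north-east of $p$, and $p\nw q$ if $q$ is south-east of $p$. The relation $\prec$ is a partial order, in which $q$ \emph{covers} $p$ when $p\prec q$ and the rectangle spanned by $p$ and $q$ contains no other point. The covers are the edges of the \emph{Hasse diagram} of $w$.

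The Hasse diagram carries information on the singularities of the Schubert variety $X_w$. We use the following criterion, with the indexing convention of Woo and Yong. (The opposite convention permutes the indices and does not affect any count.)

\begin{thm}[\cite{WY}]\label{thm:WY}
The variety $X_w$ is Gorenstein if and only if there are integers $x_1,\dots,x_{n-1}$ such that $x_i+x_{i+1}+\dots+x_{j-1}=1$ whenever $(j,w_j)$ covers $(i,w_i)$.
\end{thm}

Taking partial sums, this says that $w$ has a \emph{rank function}: an integer-valued function $\rho$ on its points such that $\rho(q)=\rho(p)+1$ whenever $q$ covers $p$. We call such permutations \emph{Gorenstein}, and let $g_n$ be their number in size $n$. The sequence begins
\[1,\ 2,\ 6,\ 24,\ 116,\ 636,\ 3807,\ 24314,\ 163311,\ \dots\]

Smooth and locally factorial Schubert varieties both have algebraic generating functions, see~\cite{BB}. The latter correspond to the permutations whose Hasse diagram is a forest. Two natural larger families were left unenumerated in~\cite{WY,BB}. The \emph{plane} permutations, whose Hasse diagram is drawn without crossings, were later counted with a generating tree~\cite{semi}, and give the semi-Baxter numbers. For Gorenstein permutations, we know of no earlier determination of the growth rate, or of the nature of the generating function. The Marcus--Tardos theorem~\cite{MT} does not even give an exponential bound: tilted square grids are Gorenstein, and they contain every classical pattern.

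Our second problem also has a link with the semi-Baxter numbers. A permutation contains the \emph{boxed pattern} $\tau$ if some axis-parallel rectangle meets its diagram in a copy of $\tau$ and in nothing else. Avgustinovich, Kitaev and Valyuzhenich~\cite{AKV} asked for which $\tau$ the number of avoiders is exponentially bounded. They proved that it is for $1$, $12$, $21$, $132$, $213$, $231$ and $312$, and that it is not for any other pattern, except possibly $2413$, $3142$, $2143$ and $3412$. Recently Kitaev, Qiu and Xu~\cite[Theorem 4.3]{KQX} showed that the first two of these give the semi-Baxter numbers, which grow exponentially. They left the pair $\{2143,3412\}$ unresolved.

\subsection{Basics of generating trees}

A \emph{generating tree} lists each object of a family once, the children of an object being obtained by extending it. Suppose that the objects carry labels, and that the label of an object determines those of its children. Then the tree is described by a \emph{succession rule}, made of the label of the root and of the production of each label. In a production, $(b)^M$ stands for $M$ children with label $(b)$.

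The rules of Sections~\ref{sec:gor} and~\ref{sec:tight} have jumps, in the sense of~\cite{jump}. The root has size $0$, and a child with label $(b)$ is larger than its parent by $b$. A node then has infinitely many children, but there are finitely many nodes of each size.

Our guiding idea comes from Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR}. They treat a chain of nested families with a single kind of growth, so that the inclusions can be read on the succession rules, each rule \emph{specializing} the next. For us, a rule specializes another if it has the same labels and smaller or equal multiplicities. We use such a pair of rules to enclose a family for which we have no simple rule.

\subsection{Content of the paper}

Throughout, $\log$ is the natural logarithm, and
\[\kappa=3(\pi^2/2)^{1/3}\approx5.11,\qquad L=n^{1/3}(\log n)^{2/3}.\]

\begin{thm}\label{thm:main}
As $n\to\infty$, we have $g_n=16^n\exp(-(\kappa+o(1))L)$. Moreover, the series $\sum_n g_nx^n$ is not D-finite.
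\end{thm}

We do not give an exact formula for $g_n$. The theorem shows that these numbers satisfy no linear recurrence with polynomial coefficients.

\begin{thm}\label{thm:box}
At least $n^{n/8}/20^n$ permutations of size $n$ avoid the boxed pattern $2143$, and likewise for $3412$. Hence the number of permutations avoiding a boxed pattern $\tau$ is exponentially bounded if and only if
\[\tau\in\{1,\ 12,\ 21,\ 132,\ 213,\ 231,\ 312,\ 2413,\ 3142\}.\]
\end{thm}

The paper is organized as follows.
\begin{itemize}
\item[i)] Section~\ref{sec:gor} encodes Gorenstein permutations by nodes of a generating tree with rule $\Omega_{link}$. The encoding records how consecutive monotone layers interleave, in the spirit of the staircase decompositions of~\cite{BBEP}. Its injectivity is proved with Gallai's forcing argument for transitive orientations~\cite{Gallai}.
\item[ii)] Section~\ref{sec:tight} introduces the subfamily of \emph{tight} permutations, whose rule $\Omega_{tight}$ specializes $\Omega_{link}$.
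\item[iii)] Section~\ref{sec:asym} analyses both rules and proves Theorem~\ref{thm:main}. The scale $L$ results from a balance between a confinement cost and a logarithmic cost per layer. A similar balance governs the return probability of random walks on $\mathbb{Z}\wr\mathbb{Z}$~\cite{PS}.
\item[iv)] Section~\ref{sec:box}, which can be read independently, proves Theorem~\ref{thm:box}. Its growth splits rows repeatedly, as in the scrambled nets of~\cite{Owen}.
\end{itemize}

\section{Gorenstein permutations}\label{sec:gor}

\subsection{Combinatorial characterization}

We say that two points are \emph{comparable} if they are so for $\prec$. Seen from a point $q$, no point of the north-west quadrant is comparable with a point of the south-east quadrant. This gives the following forcing property.
\begin{itemize}
\item[(F)] If $p$ and $p'$ are comparable, and neither is comparable with $q$, then $p\nw q$ if and only if $p'\nw q$.
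\end{itemize}
In particular, the connected components of the Hasse diagram are totally ordered by $\nw$.

Let $w$ be Gorenstein. On each component, a rank function is unique up to an additive constant, and its values form an interval. The \emph{canonical} rank function is the one for which the components, taken from left to right, use consecutive disjoint intervals starting at $1$.

The \emph{levels} of a rank function $\rho$ are the nonempty sets $\rho^{-1}(i)$. Following a chain of covers shows that $p\prec q$ implies $\rho(p)<\rho(q)$. So each level is a decreasing sequence of points. We always number its points from left to right.

\begin{definition}
An \emph{$(a,b)$-link} is a pair of weakly increasing integer sequences $\alpha=(\alpha_1,\dots,\alpha_b)$ and $\beta=(\beta_1,\dots,\beta_b)$ such that $0\le\alpha_j\le\beta_j\le a$ for all $j$.
\end{definition}

Links are plane partitions in a $2\times a\times b$ box. By MacMahon's formula~\cite[Section 7.21]{EC2}, their number is
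\begin{equation}\label{eq:M}
M(a,b)=\binom{a+b}{a}^2\frac{a+b+1}{(a+1)(b+1)}.
\end{equation}
Note that $M(a,0)=M(0,b)=1$.

Consider a level $p_1,\dots,p_a$ and the next level $q_1,\dots,q_b$. Let $\alpha_j$ be the number of points $p_i$ above $q_j$, and $\beta_j$ the number of points $p_i$ to the left of $q_j$. Both sequences are weakly increasing. If $\beta_j<i\le\alpha_j$ then $q_j\prec p_i$, which the ranks forbid. So $(\alpha,\beta)$ is a link. No point lies strictly between two points of consecutive ranks, and therefore
\begin{equation}\label{eq:cover}
q_j\text{ covers }p_i\iff p_i\prec q_j\iff\alpha_j<i\le\beta_j.
\end{equation}

\begin{proposition}\label{prop:unique}
A Gorenstein permutation is determined by the sizes of the levels of its canonical rank function, together with the links between consecutive levels.
\end{proposition}

\begin{proof}
Let $w$ and $w'$ have the same data. Identify their points according to their level and their number within the level. Every cover joins consecutive levels, so by~\eqref{eq:cover} the two permutations have the same order $\prec$. It is enough to show that they have the same relation $\nw$, since $\prec$ and $\nw$ together determine the horizontal and vertical orders of the points.

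The relations $\nw$ agree on pairs from different components, by the choice of the canonical rank function. They also agree on pairs from the same level. Suppose that they disagree on an incomparable pair $\{p,q\}$, and choose it at minimal distance in the Hasse diagram. We may assume that $\rho(p)<\rho(q)$. Let $p'$ be the neighbour of $p$ on a shortest path to $q$. Then $p'\ne q$.

If $p'$ were incomparable with $q$, then by (F) the relations would disagree on $\{p',q\}$, against minimality. So $p'$ is comparable with $q$. Since $\rho(p')\le\rho(q)$, we have $p'\prec q$. As $p\not\prec q$, the point $p'$ does not cover $p$, and thus $\rho(p')=\rho(p)-1$.

A chain of covers from $p'$ to $q$ now contains a point $p''\prec q$ in the level of $p$, and $p''\ne p$. The points $p''$ and $q$ are comparable, and neither is comparable with $p$. By (F), in both permutations, $q\nw p$ holds if and only if $p''\nw p$. But the relations agree on $\{p'',p\}$, hence on $\{p,q\}$. This is a contradiction.
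\end{proof}

\subsection{Enumerative results}

A \emph{link sequence} of size $n$ consists of positive integers $a_1,\dots,a_h$ with sum $n$, and of an $(a_i,a_{i+1})$-link for each $i<h$. Let $u_n$ be the number of link sequences of size $n$. We label a sequence by $(a_h)$, and the empty sequence by $(0)$.

\begin{proposition}\label{prop:link}
The growth of link sequences is governed by the rule
\[\Omega_{link}=\left\{\begin{array}{l}(0)\\[1ex]
(a)\rightsquigarrow(1)^{M(a,1)},(2)^{M(a,2)},(3)^{M(a,3)},\dots\end{array}\right.\]
Moreover, $g_n\le u_n$ for all $n$.
\end{proposition}

\begin{proof}
The children of a sequence with label $(a)$ are obtained by appending an integer $b\ge1$ and, if $a\ge1$, an $(a,b)$-link. The inequality is Proposition~\ref{prop:unique}.
\end{proof}

\section{Tight permutations}\label{sec:tight}

Not every link sequence comes from a permutation. We now single out links that can be stacked freely.

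\subsection{Combinatorial characterization}

\begin{definition}
For $a,b\ge1$, an $(a,b)$-link is \emph{tight} if $\alpha_1=0$, $\beta_b=a$, and $\alpha_{j+1}<\beta_j$ for all $j<b$. A permutation is \emph{tight} if it has a rank function, with image $\{1,\dots,h\}$ for some $h$, all of whose links are tight.
\end{definition}

In a tight link, the intervals $(\alpha_j,\beta_j]$ are nonempty, they cover $\{1,\dots,a\}$, and consecutive ones overlap. In other words, they are the columns of a parallelogram polyomino. Setting $\alpha'_j=\alpha_{j+1}$ and $\beta'_j=\beta_j-1$ for $j<b$ defines a bijection onto $(a-1,b-1)$-links. So there are $M(a-1,b-1)$ tight $(a,b)$-links.

The tight permutations with $h=1$ are the decreasing ones. For $h\ge2$ the Hasse diagram is connected, by~\eqref{eq:cover}, so the rank function is the canonical one. In all cases the levels are determined by the permutation, and every point outside the top level is covered by some point.

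\subsection{Enumerative results}

Let $t_n$ be the number of tight permutations of size $n$. We label a tight permutation by the size of its top level, and the empty permutation by $(0)$.

\begin{proposition}\label{prop:tight}
The growth of tight permutations is governed by the rule
\[\Omega_{tight}=\left\{\begin{array}{ll}(0)\\[1ex]
(0)\rightsquigarrow(1),(2),(3),\dots\\[1ex]
(a)\rightsquigarrow(1)^{M(a-1,0)},(2)^{M(a-1,1)},(3)^{M(a-1,2)},\dots&\text{if }a\ge1.\end{array}\right.\]
\end{proposition}

\begin{proof}
Deleting the top level of a tight permutation leaves a tight permutation, which we take as its parent. The children of the root are the decreasing permutations.

Let $w$ be tight, with top level $p_1,\dots,p_a$, and let $(\alpha,\beta)$ be a tight $(a,b)$-link. We must show that exactly one child of $w$ has $(\alpha,\beta)$ as its last link. Uniqueness follows from Proposition~\ref{prop:unique}.

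For existence, insert points $q_1,\dots,q_b$, placing $q_j$ in a new column just right of $p_{\beta_j}$ and in a new row just above $p_{\alpha_j+1}$. New columns or rows inserted at the same place are ordered so that $q_1\nw\cdots\nw q_b$. This is possible because $\alpha$ and $\beta$ are weakly increasing. Exactly $\alpha_j$ of the points $p_i$ are then above $q_j$, and exactly $\beta_j$ are to its left.

We have $p_{\beta_j}\prec q_j$, and $p_{\beta_j}$ is maximal in $w$. So no old point $z$ satisfies $q_j\prec z$, and the covers between old points are unchanged.

Now let $z\prec q_j$ be an old point. It lies weakly left of $p_{\beta_j}$ and weakly below $p_{\alpha_j+1}$. Since $w$ is tight, $z\preceq p_i$ for some $i$.
\begin{itemize}
\item If $i\le\alpha_j$, then $z$ is left of $p_{\alpha_j+1}$, so $z\preceq p_{\alpha_j+1}$.
\item If $i>\beta_j$, then $z$ is below $p_{\beta_j}$, so $z\preceq p_{\beta_j}$.
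\end{itemize}
We may therefore always choose $i$ with $\alpha_j<i\le\beta_j$, and then $z\preceq p_i\prec q_j$. Hence $q_j$ only covers points of the top level of $w$. The new points thus form a new level, with the prescribed link.
\end{proof}

Since tight links are links, $\Omega_{tight}$ specializes $\Omega_{link}$. Gorenstein permutations lie between the two rules:
\begin{equation}\label{eq:sandwich}
t_n\le g_n\le u_n.
\end{equation}

\section{The growth of the two succession rules}\label{sec:asym}

\subsection{Normalized multiplicities}

Set $\mu(a,b)=4^{-a-b}M(a,b)$. With the convention $a_0=a_{h+1}=b_0=b_{h+1}=0$, Propositions~\ref{prop:link} and~\ref{prop:tight} give, for $n\ge1$,
\begin{align}
16^{-n}u_n&=\sum_{h\ge1}\ \sum_{\substack{a_1+\dots+a_h=n\\a_i\ge1}}\ \prod_{i=0}^h\mu(a_i,a_{i+1}),\label{eq:u}\\
16^{-n}t_n&=\sum_{h\ge1}16^{-h}\sum_{\substack{b_1+\dots+b_h=n-h\\b_i\ge0}}\ \prod_{i=0}^h\mu(b_i,b_{i+1}).\label{eq:t}
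\end{align}
In the second sum, $b_i+1$ is the size of the $i$th level. For $(a,b)\neq(0,0)$, we also set
\[\delta(a,b)=\frac{a-b}{a+b},\qquad E(a,b)=\frac{(a-b)^2}{a+b}=\frac{(\sqrt a+\sqrt b)^2}{a+b}\,\big(\sqrt a-\sqrt b\big)^2\le2\big(\sqrt a-\sqrt b\big)^2.\]

\begin{lemma}\label{lem:mu}
The following estimates hold.
\begin{itemize}
\item[i)] For every $a\ge0$, we have $\sum_{b\ge1}\mu(a,b)\le3/4$.
\item[ii)] For $(a,b)\ne(0,0)$, with $\delta=\delta(a,b)$ and $E=E(a,b)$, we have
\[\frac{e^{-(1+\delta^2)E}}{2(a+b+1)^2}\le\mu(a,b)\le\frac{e^{-E}}{\max(1,\min(a,b))^2}.\]
\end{itemize}
\end{lemma}

\begin{proof}
For $a=0$, the sum in i) is $1/3$. For $a,b\ge1$, let $K(a,b)=2^{-a-b}\binom{a+b}a$. Then $K(a,b)\le1/2$ and $\sum_{b\ge0}K(a,b)=2$. The fraction in~\eqref{eq:M} is at most $3/4$, and i) follows.

Item ii) is immediate if $ab=0$, since then $\mu=4^{-a-b}$, $E=a+b$ and $\delta^2=1$. Otherwise let $m=a+b$. The usual consequence of Stirling's formula~\cite[Chapter 10, Lemma 7]{MS} reads
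\[\frac m{8ab}\,e^{-m\psi(\delta)}\le K(a,b)^2\le\frac m{2\pi ab}\,e^{-m\psi(\delta)},\]
where
\[\psi(\delta)=(1+\delta)\log(1+\delta)+(1-\delta)\log(1-\delta)=\sum_{j\ge1}\frac{\delta^{2j}}{j(2j-1)}.\]
We have $\delta^2\le\psi(\delta)\le\delta^2+\delta^4$ and $m\delta^2=E$. It remains to use $ab\le m^2/4$ and
\[\frac1{m+1}\le\frac{m+1}{(a+1)(b+1)}\le\frac m{ab}\le\frac2{\min(a,b)}.\qedhere\]
\end{proof}

We shall also need the discrete Wirtinger inequality. If $f_0=f_{k+1}=0$, then
\begin{equation}\label{eq:wirt}
\sum_{i=0}^k(f_{i+1}-f_i)^2\ge4\sin^2\Big(\frac\pi{2k+2}\Big)\sum_{i=1}^kf_i^2,
\end{equation}
with equality for $f_i=\sin(\pi i/(k+1))$.

\subsection{An upper bound for $\Omega_{link}$}

\begin{proposition}\label{prop:upper}
We have $u_n\le16^n\exp(-(\kappa-o(1))L)$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1/6)$ and put $A=n^{2/3-\varepsilon}$. Implied constants may depend on $\varepsilon$. Call a step $(a,b)$ \emph{high} if $\max(a,b)>A$, and \emph{low} otherwise. Define
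\[\phi(a,b)=\begin{cases}\log(7/6)&\text{for a low step,}\\(1-\varepsilon)E(a,b)+(1-2\varepsilon)\log n&\text{for a high step,}\end{cases}\]
and $\tilde\mu=\mu e^{\phi}$.

We first claim that, for large $n$,
\begin{equation}\label{eq:tilt}
\sum_{b\ge1}\tilde\mu(a,b)\le\frac9{10}\quad\text{for all }a\ge0,\qquad\tilde\mu(a,0)\le1\quad\text{for all }a\ge1.
\end{equation}
The second inequality follows from $\mu(a,0)=4^{-a}$ and $E(a,0)=a$. In the first one, the low steps contribute at most $7/8$, by Lemma~\ref{lem:mu}~i). By Lemma~\ref{lem:mu}~ii), a high step contributes at most
\[n^{1-2\varepsilon}\max(1,\min(a,b))^{-2}\,e^{-\varepsilon E(a,b)}.\]
We split the high steps into two kinds.
\begin{itemize}
\item If $a/2\le b\le2a$, then $a>A/2$ and $E\ge(a-b)^2/(3a)$. These steps contribute in total $O(n^{1-2\varepsilon}a^{-3/2})=O(n^{-\varepsilon/2})$.
\item Otherwise $E\ge\max(a,b)/6$. These steps contribute in total $O(nAe^{-\varepsilon A/6})$.
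\end{itemize}
Both bounds are uniform in $a$ and tend to $0$, which proves~\eqref{eq:tilt}.

By~\eqref{eq:tilt}, the sum of $\prod_{i=0}^h\tilde\mu(a_i,a_{i+1})$ over all nonempty sequences of positive integers is at most $\sum_{h\ge1}(9/10)^h=9$. So~\eqref{eq:u} gives
\[16^{-n}u_n\le9\,e^{-\min\Phi},\qquad\text{where}\quad\Phi=\sum_{i=0}^h\phi(a_i,a_{i+1}),\]
and the minimum is over the compositions $(a_1,\dots,a_h)$ of $n$.

We now bound $\Phi$ from below. Since $\kappa<10$, we need only consider compositions with $\Phi\le10L$. Such a composition has $h=O(L)$, because each step costs at least $\log(7/6)$. Each of its high steps has $E=O(L)=o(A)$. This forces $a/b=1+o(1)$ uniformly over the high steps, and so, for large $n$, each of them satisfies
\[E(a,b)\ge(2-\varepsilon)\big(\sqrt a-\sqrt b\big)^2.\]

Let $f_i=\max(\sqrt{a_i}-\sqrt A,\,0)$, and let $k$ be the number of indices with $f_i>0$. By the triangle inequality,
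\[\Big(\sum_if_i^2\Big)^{1/2}\ge\sqrt n-\sqrt{hA}=(1-o(1))\sqrt n.\]
There are at least $k$ high steps. The difference $f_{i+1}-f_i$ vanishes on low steps, and on high steps its absolute value is at most $|\sqrt{a_{i+1}}-\sqrt{a_i}|$. Apply~\eqref{eq:wirt} to each maximal run of positive values of $f$. Each run has length at most $k$, and $(1-\varepsilon)(2-\varepsilon)\ge2(1-2\varepsilon)$, so we obtain
\[\Phi\ge(1-2\varepsilon)\Big((8-o(1))\,n\sin^2\frac\pi{2k+2}+k\log n\Big).\]
As $\Phi=o(n)$, the integer $k$ tends to infinity with $n$. Hence
\[\Phi\ge(1-2\varepsilon-o(1))\Big(\frac{2\pi^2n}{k^2}+\frac{k\log n}2+\frac{k\log n}2\Big)\ge(1-2\varepsilon-o(1))\,\kappa L,\]
by the inequality of arithmetic and geometric means. Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\subsection{A lower bound for $\Omega_{tight}$}

\begin{proposition}\label{prop:lower}
We have $t_n\ge16^n\exp(-(\kappa+o(1))L)$.
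\end{proposition}

\begin{proof}
In~\eqref{eq:t} we keep a single value of $h$, and only the sequences close to one profile. Put
\[h=\Big\lfloor\Big(\frac{4\pi^2n}{\log n}\Big)^{1/3}\Big\rfloor,\qquad B=\frac{2(n-h)}{h+1},\qquad s_i=\sqrt B\,\sin\frac{\pi i}{h+1}\quad(0\le i\le h+1).\]
Then $\sum_is_i^2=n-h$ and $\log B\sim\frac23\log n$, and $B/h^2$ is of order $\log n$. Therefore, for some constant $c>0$,
\begin{equation}\label{eq:s}
|s_{i+1}-s_i|=O\big(\sqrt{\log n}\big),\qquad s_i\ge c\sqrt{\log n}\,\min(i,h+1-i).
\end{equation}

Round each $s_i^2$ up or down to an integer $c_i$, in such a way that $\sum_ic_i=n-h$. Consider the sequences $b_i=c_i+\xi_i$, for $1\le i\le h$, where the $\xi_i$ are integers with $|\xi_i|\le s_i$ and $\sum_i\xi_i=0$. For large $n$, all these $b_i$ are positive and $|\sqrt{b_i}-s_i|\le2$.

The number of these sequences is the constant term of $\prod_{i=1}^h\sum_{|j|\le s_i}z^j$. A product of symmetric unimodal polynomials with nonnegative coefficients is symmetric and unimodal, so the constant term is the largest coefficient. There are at most $n$ nonzero coefficients when $n$ is large. The number of sequences is thus at least
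\begin{equation}\label{eq:number}
\frac1n\prod_{i=1}^hs_i=\frac{h+1}{n\,2^h}\,B^{h/2}.
\end{equation}

Fix one of these sequences, and write $E_i=E(b_i,b_{i+1})$ and $\delta_i=\delta(b_i,b_{i+1})$. By~\eqref{eq:s} and the equality case of~\eqref{eq:wirt},
\[\sum_{i=0}^hE_i\le2\sum_{i=0}^h\big(|s_{i+1}-s_i|+4\big)^2\le\frac{2\pi^2n}{h^2}+O\big(h\sqrt{\log n}\big).\]
Next, $|\delta(a,b)|\le2|\sqrt a-\sqrt b|/\max(\sqrt a,\sqrt b)$. So~\eqref{eq:s} gives
\[\delta_i=O\Big(\frac1{\min(i+1,h+1-i)}\Big)\qquad\text{and}\qquad E_i=O(\log n).\]
Hence $\sum_i\delta_i^2E_i=O(\log n)$. Finally $b_i=O(B)$ for all $i$, and Lemma~\ref{lem:mu}~ii) yields
\[\log\prod_{i=0}^h\mu(b_i,b_{i+1})\ge-\frac{2\pi^2n}{h^2}-2h\log B-O\big(h\sqrt{\log n}\big).\]
Together with~\eqref{eq:t} and~\eqref{eq:number}, this gives
\[\log(16^{-n}t_n)\ge-\frac{2\pi^2n}{h^2}-\frac32\,h\log B-O\big(h\sqrt{\log n}\big)=-\Big(\frac32+o(1)\Big)h\log n.\]
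Since $\frac32h\log n\sim\kappa L$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The estimate for $g_n$ follows from~\eqref{eq:sandwich} and Propositions~\ref{prop:upper} and~\ref{prop:lower}. It shows that $G(x)=\sum_ng_nx^n$ has radius of convergence $1/16$, and that every derivative of $G$ is bounded on $[0,1/16)$.

For the second assertion we follow a now standard route, see~\cite{BRS}. A D-finite power series with integer coefficients and positive radius of convergence is a $G$-function. By the theorems of Andr\'e, Chudnovsky and Katz~\cite[Section 3]{Andre}, it satisfies a linear differential equation whose singularities are all regular, with rational exponents.

Suppose that $G$ is D-finite, and set $z=1-16x$. For small $z>0$, the function $G$ is then a finite sum of terms $z^r(\log z)^jF_{r,j}(z)$, with $r\in\mathbb{Q}$, $j\in\mathbb{N}$ and $F_{r,j}$ analytic at $0$. Expand it into monomials $z^s(\log z)^j$. Assume that some monomial with $s\notin\mathbb{N}$ or $j>0$ occurs. Choose one with $s$ minimal, and then with $j$ maximal. After more than $s$ differentiations it gives the dominant term, which is unbounded as $z\to0$. This is impossible, so $G$ extends analytically to $x=1/16$. That contradicts Pringsheim's theorem. \qed

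\section{Permutations avoiding the boxed pattern $2143$}\label{sec:box}

Here the growth keeps the positions fixed, and reveals the values one digit at a time.

\subsection{A growth for alternating words}

We consider words $W:\mathbb{Z}\to\{1,\dots,N\}$ in which every letter occurs infinitely often in both directions. The \emph{row} of a letter is the set of its positions. The word is \emph{alternating} if, for every $c<N$, the occurrences of $c$ and of $c+1$ alternate.

Let $W$ be alternating. List the row of $c$ in increasing order as $R_c(m)$, for $m\in\mathbb{Z}$. We let $R_1(0)$ be the first positive position of the letter $1$, and index the other rows so that
\[R_c(m+1)<R_{c+1}(m)<R_c(m+2).\]
For every $c$ and $m$, give the digits
\[2,3,4,1\qquad\text{or}\qquad2,3,1,4\]
to the positions $R_c(4m),\dots,R_c(4m+3)$, in this order. The choice is free for each pair $(c,m)$. Then replace each letter $c$ carrying the digit $d$ by $4(c-1)+d$. The resulting word, on $4N$ letters, is a \emph{refinement} of $W$.

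Restrict a refinement to the positions of two consecutive rows of $W$, and rename the eight letters that appear as $1,\dots,8$. By the choice of indices, we obtain a concatenation of blocks
\begin{equation}\label{eq:block}
3\ \ 6\ \ y\ \ 7\ \ y'\ \ z\ \ 2\ \ z',\qquad\text{where }\{y,y'\}=\{1,4\}\text{ and }\{z,z'\}=\{5,8\}.
\end{equation}

\begin{lemma}\label{lem:block}
Any bi-infinite concatenation of blocks~\eqref{eq:block} has the following properties.
\begin{itemize}
\item[i)] It is alternating.
\item[ii)] Suppose that an occurrence of $c$ precedes an occurrence of $d\ge c+2$, with no letter of the open interval $(c,d)$ between them. Then the nearest letter of $(c,d)$ to their left is strictly larger than the nearest one to their right.
\end{itemize}
\end{lemma}

\begin{proof}
Each block contains each letter once. For every $c$, the order of $c$ and $c+1$ is the same in all four possible blocks. This proves i).

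For ii), the occurrence of $d$ must come before the next $c+1$. Reading~\eqref{eq:block} from each occurrence of each letter $c$ up to the next $c+1$, we find exactly ten possible pairs $(c,d)$. They are listed below, with the nearest letters of $(c,d)$ on either side.
\[\begin{array}{l|cccccccccc}
c&1&1&1&1&2&2&3&4&4&5\\
d&4&5&7&8&5&8&6&7&8&8\\\hline
\text{left}&3&4&6&7&4&5&5&6&7&7\\
\text{right}&2&2&4&2&3&3&4&5&5&6
\end{array}\]
In every column, the left letter exceeds the right one.
\end{proof}

By i), a refinement of an alternating word with $N\ge2$ is alternating. Starting from $W_0=\cdots1212\cdots$, we can therefore form successive refinements $W_1,W_2,\dots$, where $W_j$ has $2\cdot4^j$ letters.

The \emph{standardization} of a finite word is the permutation that orders its positions by their letters, equal letters being increasing from left to right.

\begin{proposition}\label{prop:avoid}
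For all $J$ and $n$, the standardization $w$ of $W_J(1)\cdots W_J(n)$ avoids the boxed pattern $2143$.
\end{proposition}

\begin{proof}
Suppose that the positions $l<s<t<r$ form a boxed occurrence. Thus $w_s<w_l<w_r<w_t$, and no other position between $l$ and $r$ has its value between $w_s$ and $w_t$. Note that $w_i<w_{i'}$ implies $W_j(i)\le W_j(i')$ for every $j\le J$.

Since equal letters are standardized increasingly, we have $W_J(s)<W_J(l)\le W_J(r)<W_J(t)$. So there is a smallest $j$ such that $W_j(t)\ge W_j(s)+2$, and $j\ge1$. Put $c=W_j(s)$ and $d=W_j(t)$. By the minimality of $j$, all the letters from $c$ to $d$ come from two consecutive rows of $W_{j-1}$. Hence Lemma~\ref{lem:block} applies to them.

As the occurrence is boxed, no position strictly between $l$ and $r$ carries a letter of $(c,d)$ in $W_j$. Moreover $c\le W_j(l)\le W_j(r)\le d$. If $W_j(l)=c$, alternation gives a letter $c+1$ between $l$ and $s$, which is impossible. In the same way, $W_j(r)=d$ would give a letter $d-1$ between $t$ and $r$.

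So $W_j(l)$ and $W_j(r)$ are the nearest letters of $(c,d)$ to the left of $s$ and to the right of $t$. Lemma~\ref{lem:block}~ii) gives $W_j(l)>W_j(r)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}

Fix $n\ge1$ and put $J=\lfloor\log_4n\rfloor$. We build a generating tree with root $W_0$. The children of a word are its refinements that use the digits $2,3,4,1$ whenever $R_c(4m+2)$ or $R_c(4m+3)$ lies outside $\{1,\dots,n\}$.

A row with $k$ positions in $\{1,\dots,n\}$ leaves at least $k/4-1$ free choices. So every node at depth $j$ has at least $2^{n/4-2\cdot4^j}$ children. It follows that the number of nodes at depth $J$ is at least
\[2^{Jn/4-4^J}\ge2^{Jn/4-n}.\]
Distinct children of a node differ on $\{1,\dots,n\}$, and the letter of a position determines its letters in all ancestors. Hence the nodes at depth $J$ have distinct restrictions to $\{1,\dots,n\}$.

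Such a restriction is determined by its standardization and by the number of occurrences of each letter. There are at most $2n$ letters, so these numbers can be chosen in at most $\binom{3n}n\le2^{3n}$ ways. By Proposition~\ref{prop:avoid}, the number of permutations of size $n$ avoiding the boxed pattern $2143$ is at least
\[2^{Jn/4-4n}\ge n^{n/8}\,2^{-17n/4}\ge n^{n/8}/20^n.\]
Reversal gives the same bound for $3412$. The classification then follows from the results of~\cite{AKV,KQX} recalled in the introduction. \qed

\medskip
We do not claim that the exponent $1/8$ is optimal.

\end{document}
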